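\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The tensor hierarchy algebras of $E_9$, $E_{10}$, $E_{11},\ldots$\\ are not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor hierarchy algebras $W_E(r)$ and $S_E(r)$ of the Kac--Moody algebra $E_r$ are not finitely presented for any $r\geq9$. The Chevalley--Serre presentation of the Cartan type Lie superalgebra $W(n)$ therefore has no counterpart for these algebras, whatever generators are chosen. We first show, for all $r\geq6$, that the known finite set of relations defines a Lie superalgebra with a unique maximal graded ideal, and that the quotient is the tensor hierarchy algebra built from a Grassmann algebra. We then use a lattice vertex superalgebra to find infinitely many independent relations in this ideal. For $r\geq10$ they say that certain imaginary root vectors commute with an odd generator. For $r=9$ they come from the vacuum character of the Ising model. Finite presentability for $r\leq8$ remains open.
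\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Serre and of Gabber and Kac \cite{GK}, a symmetrisable Kac--Moody algebra has a finite presentation that can be read off from its Dynkin diagram. The simple Lie superalgebras of Cartan type \cite{Kac77} are not contragredient, but Carbone, Cederwall and Palmkvist \cite{CCP} found that $W(n)$ still has a presentation of this kind. It is based on the diagram of $A_{n-1}$ extended by a grey node. Their generators and relations make sense for other diagrams, and for $E_r$ they were introduced in order to describe the tensor hierarchy algebras of \cite{Pal,BKPPS}. In this paper we show that no finite list of relations can do so when $E_r$ is infinite-dimensional. Our main result (Theorem~\ref{main}) is that the tensor hierarchy algebras of $E_r$ are not finitely presented for any $r\geq9$.

These are the cases of greatest current interest in exceptional geometry. In particular, the tensor hierarchy algebra of $E_{11}$ underlies $E_{11}$ exceptional field theory \cite{BKPPS,BKS,BBO}. Two constructions are available for $r\geq9$. The first \cite{BKPPS,CCP} starts from a Grassmann algebra and gives minimal Lie superalgebras with prescribed local parts, which we denote by $W_E(r)$ and $S_E(r)$. The second starts from generators and relations and factors out a maximal ideal \cite{CCP,CP19,CP21}. A surjective homomorphism from the second to the first was given in \cite{CCP}, where it was also conjectured that finitely many relations quadratic in the odd lowering generators complete the presentation. Later work records that the full set of relations is unknown \cite{BKS,CP21,CP23}.

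We begin by showing that the two constructions agree, provided that the ideal is taken to be the largest graded one meeting the weight zero subspace trivially, as in \cite{CP21} (Theorem~\ref{agree}). Thus the known relations determine the tensor hierarchy algebra up to a maximal ideal, just as the Chevalley relations determine a Kac--Moody algebra. It is the analog of the Gabber--Kac theorem that fails. For $r\geq10$ we find the relations
\begin{equation}\label{intro-rel}
[[e_r,e_{-\alpha_r-k\delta}],f_{0\alpha_r}]=0\qquad(k=1,2,\ldots)\,,
\end{equation}
where $\delta$ is the null root of an $E_9$ subalgebra. They hold in the tensor hierarchy algebra, and no finite set of its relations implies all of them. They occur at level $-1$, which is left untouched in the definition of $W(E_r)$ in \cite{CCP}. As a consequence, that algebra is not simple for $r\geq11$, and it differs from $W_E(r)$ by infinitely many highest weight modules (Corollary~\ref{cor}). For $r=9$ we find infinitely many relations of a different kind, at level $-2$.

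Several ingredients come from earlier work. We use the construction of Lie algebras from vertex algebras due to Borcherds \cite{Bor}. We apply it to the Picard lattice of a blown-up projective plane, which was related to U-duality superalgebras in \cite{HJP}. The left hand sides of (\ref{intro-rel}) are odd analogs of the central elements of toroidal Lie algebras \cite{Kas,MRY}. The coset Virasoro algebra that we use for $r=9$ was brought into exceptional geometry in \cite{BCKPS}. Infinite families of defining relations have been met before for some affine Lie superalgebras \cite{Yam,GL}.

Section~\ref{sec-def} recalls the definitions. In Section~\ref{sec-gen} we compare the two constructions, and in Section~\ref{sec-voa} we give the vertex algebra realisation. The main theorem is proved in Section~\ref{sec-ideal}. We end in Section~\ref{sec-comments} with comments on what remains open. The ground field $\KK$ is $\mathbb R$ or $\mathbb C$, and $r\geq6$ throughout.

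\section{The tensor hierarchy algebras of the $E$-series}\label{sec-def}

\subsection{Local Lie superalgebras and presentations}

We use the following facts from \cite{Kac68,Kac77}. The local part of a $\ZZ$-graded Lie superalgebra is the sum of its components $-1$, $0$ and $1$. If $\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$ is a local subalgebra of the local part, then the subalgebra that it generates is $\langle\mathfrak l_{-1}\rangle\oplus\mathfrak l_0\oplus\langle\mathfrak l_1\rangle$. Here $\langle\mathfrak l_{\pm1}\rangle$ is the subalgebra generated by $\mathfrak l_{\pm1}$. Among the Lie superalgebras generated by a given local part there is a \emph{maximal} one, in which $\langle\mathfrak l_{\pm1}\rangle$ are free. There is also a \emph{minimal} one, characterised by having no nonzero $\ZZ$-graded ideal that meets the local part trivially.

A Lie superalgebra is \emph{finitely presented} if it is the quotient of a finitely generated free Lie superalgebra by a finitely generated ideal. We recall why this does not depend on the generators.

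\begin{lemma}\label{fp}
Let $\varphi:H\to G$ be a surjective homomorphism, with $H$ finitely generated and $G$ finitely presented. Then $\ker\varphi$ is finitely generated as an ideal.
\end{lemma}

\begin{proof}
Let $G$ have generators $x_j$ and relations $\rho_i(x)$, and choose preimages $y_j\in H$ of the $x_j$. For each generator $z_k$ of $H$, write $\varphi(z_k)=w_k(x)$. The finitely many elements $\rho_i(y)$ and $z_k-w_k(y)$ generate an ideal $I\subseteq\ker\varphi$. The assignment $x_j\mapsto y_j$ defines an inverse of $H/I\to G$, so $I=\ker\varphi$.
\end{proof}

\subsection{The root lattice}

Let $\Gamma$ be the lattice with orthogonal basis $\eta,\eps_0,\ldots,\eps_{r-1}$, where $(\eta,\eta)=-1$ and $(\eps_a,\eps_a)=1$. We identify $\fh=\KK\otimes\Gamma$ with its dual. Another basis of $\Gamma$ is
\begin{equation}
\alpha_0=-\eps_0\,,\qquad \alpha_i=\eps_{i-1}-\eps_i\quad(1\leq i\leq r-1)\,,\qquad
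\alpha_r=\eta+\eps_{r-3}+\eps_{r-2}+\eps_{r-1}\,.
\end{equation}
The vectors $\alpha_1,\ldots,\alpha_r$ are the simple roots of $E_r$, and they span the orthogonal complement of $\kappa=3\eta+\sum_a\eps_a$. The Cartan matrix of the diagram with a grey node $0$ is given by $B_{00}=0$ and otherwise $B_{ij}=(\alpha_i,\alpha_j)$.

For $\beta=\ell\eta+\sum_am_a\eps_a$ we call $\ell$ the \emph{degree} and $p=3\ell-\sum_am_a$ the \emph{level} of $\beta$. These are the coefficients of $\alpha_r$ and $\alpha_0$, respectively. We also set
\begin{equation}\label{Delta}
\Delta(\beta)=\tfrac12\big((\beta,\beta)+p\big)=\tfrac12\ell(3-\ell)+\sum_a\binom{m_a}2\,,
\end{equation}
so that $\Delta(\beta+\gamma)=\Delta(\beta)+\Delta(\gamma)+(\beta,\gamma)$. By \emph{graded} we mean graded by $\Gamma$. For a graded space $H$, we write $H(\beta)$, $H^\ell$ and $H_p$ for the subspaces of weight $\beta$, degree $\ell$ and level $p$. In all our Lie superalgebras, the parity is the level modulo $2$.

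Let $\fg=E_r$ be the Lie algebra defined by the Chevalley--Serre relations for $e_i,f_i$ ($1\leq i\leq r$). Its Cartan subalgebra is $\kappa^\perp$, and the $f_i$ generate $\fn_-$. We write $\fg'$ for the subalgebra given by the nodes $2,\ldots,r$, and $\fs=\mathfrak{sl}(r)$ for the one given by the nodes $1,\ldots,r-1$. The graded irreducible $\fg$-module with highest weight $\mu$ is denoted by $R(\mu)$. We need two standard results \cite[Theorems 9.11 and 10.7]{Kac}.
\begin{itemize}
\item[(K1)] Every nonzero graded ideal of $\fg$ meets the Cartan subalgebra.
\item[(K2)] An integrable graded $\fg$-module that is finite-dimensional in each degree, and whose degrees are bounded above, is a direct sum of modules $R(\mu)$ with $\mu$ dominant.
\end{itemize}

\subsection{The Lie superalgebras $W_E(r)$ and $S_E(r)$}

Let $\Lambda$ be the Grassmann algebra on $\xi^0,\ldots,\xi^{r-1}$, and set $K_a=\partial/\partial\xi^a$. Let $U^1=\Lambda E$ be the free $\Lambda$-module on an odd vector $E$. We give $\xi^a$ and $E$ the weights $\eps_a$ and $\eta$. With $U^0=\operatorname{End}U^1$ and $U^{-1}=\operatorname{Hom}(U^1,U^0)$ we obtain a local Lie superalgebra $U^{-1}\oplus U^0\oplus U^1$, in which the bracket with $U^1$ is evaluation.

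Let $L\in U^0$ be the identity. We embed $\fh$ in $U^0$ by $\eps_a\mapsto\xi^aK_a$ and $\eta\mapsto-L$, so that $h$ acts on the weight $\beta$ by $(h,\beta)$. Define $F_{abc}\in U^{-1}$ by
\begin{equation}
F_{abc}(xE)=(K_aK_bx)K_c+(K_bK_cx)K_a+(K_cK_ax)K_b+(-1)^{|x|}(K_aK_bK_cx)L\,.
\end{equation}
This element commutes with all $K_d$ and takes values in $W(r)\oplus\Lambda L$.

The letter $G$ will stand for either $W_E(r)$ or $S_E(r)$. We set $\fh_G=\fh$ in the first case and $\fh_G=\kappa^\perp$ in the second. Then $G$ is defined as the minimal Lie superalgebra, with respect to degree, whose local part is generated by $\fh_G$ and
\begin{equation}\label{gens}
\begin{gathered}
e_0=K_0\,,\qquad e_i=\xi^{i-1}K_i\,,\qquad f_i=\xi^iK_{i-1}\qquad(1\leq i\leq r-1)\,,\\
e_r=\xi^{r-3}\xi^{r-2}\xi^{r-1}E\,,\qquad f_r=F_{r-3,r-2,r-1}\,,\\
f_{0h}=\xi^0h\qquad(h\in\fh_G\cap\alpha_0^\perp)\,.
\end{gathered}
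\end{equation}
The algebra $S_E(r)$ is the tensor hierarchy algebra of \cite{BKPPS}, and $W_E(r)$ is its extension in \cite[Section 5.1]{CCP}. The generators $f_{0i}$ of \cite{CCP} are the $f_{0h}$ with $h=\alpha_0+\kappa$ (for $i=0$) and $h=\alpha_i$ (for $i\geq2$). These vectors form a basis of $\alpha_0^\perp$, except for $r=10$, where $B$ is singular.

\begin{lemma}\label{simple}
We have $G^1=\Lambda E$, and every nonzero graded ideal of $G$ contains $G^1$.
\end{lemma}

\begin{proof}
Let $M$ be a nonzero $G^0$-submodule of $\Lambda E$. Applying the $K_a$ shows that $E\in M$. The algebra $\fs$ acts irreducibly on the forms of each degree $n$, and
\[
f_{0h}(\xi^1\cdots\xi^nE)=(h,\eta+\eps_1+\cdots+\eps_n)\,\xi^0\xi^1\cdots\xi^nE\,.
\]
The coefficient is nonzero for $h=\alpha_{n+1}$ if $1\leq n\leq r-2$, and for $h=\alpha_r$ if $n=0$ or $n=r-1$. Hence $M=\Lambda E$. A nonzero graded ideal meets the local part by minimality. It then meets $G^1$, since $U^{-1}$ and $U^0$ consist of linear maps on $G^1$.
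\end{proof}

\section{Generators and relations}\label{sec-gen}

\subsection{Definition of $\widetilde G$ and $\overline G$}

Let $\widetilde G$ be the graded Lie superalgebra generated by $\fh_G$ and by elements $e_0,\ldots,e_r$, $f_1,\ldots,f_r$ and $f_{0h}$, the last depending linearly on $h\in\fh_G\cap\alpha_0^\perp$. They have weights $0$, $\alpha_i$, $-\alpha_i$ and $-\alpha_0$, respectively. The relations are $[h,x]=(h,\beta)x$ for $h\in\fh_G$ and each generator $x$ of weight $\beta$, together with
\begin{gather}
[e_i,f_j]=\delta_{ij}\alpha_j\,,\qquad[e_0,f_{0h}]=h\,,\label{R1}\\
(\ad e_i)^{1-B_{ij}}e_j=(\ad f_i)^{1-B_{ij}}f_j=0\qquad(B_{ij}\leq0)\,,\label{R2}\\
[e_1,f_{0h}]=0\,,\qquad(\ad e_i)^2f_{0h}=(\ad f_i)^2f_{0h}=0\qquad(i\geq1)\,,\label{R3}\\
[e_i,[f_j,f_{0h}]]=\delta_{ij}(h,\alpha_j)f_{0\alpha_j}\qquad(i,j\geq2)\,.\label{R4}
\end{gather}
These are the relations of \cite[Section 3.1]{CCP}. Let $\overline G$ be the quotient of $\widetilde G$ by
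\begin{gather}
[f_{0h},f_{0h'}]=0\,,\label{Q1}\\
[f_{0h},[f_1,f_{0h'}]]=0\qquad\big(h\perp\alpha_0,\alpha_1\,,\ \ h'\in\operatorname{span}(\alpha_3,\ldots,\alpha_r)\big)\,.\label{Q2}
\end{gather}
For $W_E(r)$, these are the quadratic relations that complete the presentation of $W(n)$ in \cite{CCP}, written for $E_r$. For $S_E(r)$, the list (\ref{R1})--(\ref{Q2}) is the one in \cite{CP21}, together with relations shown in \cite{CP19} to follow from it.

The elements (\ref{gens}) satisfy (\ref{R1})--(\ref{R4}) by \cite{CCP} (this also follows from Proposition~\ref{realisation} below), and they clearly satisfy (\ref{Q1})--(\ref{Q2}). We thus have a surjection $\overline G\to G$. By (K1), we can regard $\fg$ as a subalgebra of both.

The goal of this section is to show that $\overline G(0)=\fh_G$. We work in $\overline G$, and write $xy$ for $[x,y]$ and $xyz$ for $[x,[y,z]]$.

For $i\geq1$, the operators $\ad e_i$ and $\ad f_i$ are locally nilpotent. Each simple reflection $s_i$ therefore lifts to an automorphism of $\overline G$. For $i\geq2$, the relations (\ref{R3}) and (\ref{R4}) show that $f_{0h}$ is the sum of $\frac12(h,\alpha_i)f_{0\alpha_i}$, which lies in a triplet of the $i$th $\mathfrak{sl}(2)$, and a singlet. Consequently:
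\begin{itemize}
\item[(W1)] if $i\geq2$ and $(h,\alpha_i)=0$, then $f_{0h}$ commutes with $e_i$ and $f_i$;
\item[(W2)] an element $w$ of the Weyl group of $\fg'$ lifts to an automorphism that fixes $e_0$ and maps $f_{0h}$ to $f_{0,wh}$.
\end{itemize}
This Weyl group contains all permutations of $\eps_1,\ldots,\eps_{r-1}$.

\subsection{The subalgebra $A$}

Let $A$ be the subalgebra of $\overline G$ generated by the generators of degree zero.

\begin{lemma}\label{A}
The algebra $A$ is generated by its subspaces at the levels $1$, $0$ and $-1$, which are
\[
A_1=U(\fs)e_0\,,\qquad A_0=\fs+\fh_G\,,\qquad A_{-1}=\sum_hU(\fs)f_{0h}\,.
\]
\end{lemma}

\begin{proof}
The module $U(\fs)e_0$ is spanned by $e_0$ and the elements $xe_0$, where $x$ is a root vector for $\eps_0-\eps_a$ with $a\geq1$. Such an $x$ commutes with $f_{0h}$ by (\ref{R3}) and (W2). Hence $[xe_0,f_{0h}]=[x,h]\in\fs$. By $\fs$-equivariance, the three stated spaces form a local subalgebra, and it contains the generators of $A$.
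\end{proof}

\subsection{The $A$-module generated by $e_r$}

For $P\subseteq\{0,\ldots,r-1\}$ set $\beta_P=\eta+\sum_{a\in P}\eps_a$. We will use the following remark several times:
\begin{itemize}
\item[($*$)] $\beta_P$ is not a linear combination of $\kappa$ and three or fewer of the $\eps_a$.
\end{itemize}
Indeed, the coefficient of $\kappa$ would have to be $\frac13$. Define $M_{(3)}=U(\fs)e_r$ and $M_{(n+1)}=A_{-1}M_{(n)}$.

\begin{lemma}\label{M}
For $3\leq n\leq r$, the $\fs$-module $M_{(n)}$ is irreducible, with a basis of vectors $x_P$ of weight $\beta_P$, where $|P|=n$. Furthermore,
\begin{enumerate}
\item[(a)] $f_{0h}x_P=0$ if $0\in P$;
\item[(b)] $f_{0h}x_P=0$ if $0\notin P$ and $(h,\beta_P)=0$;
\item[(c)] $e_0x_P=0$ if $0\notin P$.
\end{enumerate}
If $0\notin P$ and $(h,\beta_P)\neq0$, then $f_{0h}x_P$ is a nonzero multiple of $x_{P\cup\{0\}}$.
\end{lemma}

\begin{proof}
The non-vanishing statements can be checked in $G$. We prove the rest by induction on $n$. For $n=3$, the $x_P$ are root vectors of $\fg$. If $0\in P$, then $\beta_P$ is conjugate to $\alpha_1$ under the Weyl group of $\fg'$, and (a) follows from (\ref{R3}) and (W2). Parts (b) and (c) hold for $x_P=e_r$ by (W1) and (\ref{R2}), and then for all $P\not\ni0$ by (W2).

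Suppose that the statements hold for $M_{(n)}$, where $n<r$. For $0\notin P$, part (b) gives $f_{0h}x_P=(h,\beta_P)y_P$ with $y_P$ independent of $h$. By (a), the vectors $y_P$ generate $M_{(n+1)}$ as an $\fs$-module. By (W2), the one with $P=\{1,\ldots,n\}$ is enough. We claim that this $y_P$ is a highest weight vector for $\fs$. We have $e_1f_{0h}x_P=f_{0h}e_1x_P=0$ by (a). For $2\leq i\leq r-1$ we have $e_ix_P=0$, and by ($*$) we can choose $h\perp\alpha_i$ with $(h,\beta_P)\neq0$. Then $e_iy_P=0$ by (W1). Thus $M_{(n+1)}$ is irreducible with the stated basis, and $x_{P\cup\{0\}}$ is proportional to $y_P$ for each $P\not\ni0$.

Choose $h'$ with $(h',\beta_P)=1$. By (\ref{Q1}) we have $f_{0h'}y_P=f_{0h'}f_{0h'}x_P=0$, and then
\[
f_{0h}y_P=-f_{0h'}f_{0h}x_P=-(h,\beta_P)f_{0h'}y_P=0\,.
\]
This proves (a) for $n+1$.

For (b) and (c), let $|Q|=n+1$ and $0\notin Q$. By (W2) we may assume that $1,2\in Q$. Set $P=Q\setminus\{1\}$. By ($*$), there is a vector $h'$ in
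\[
\operatorname{span}(\alpha_3,\ldots,\alpha_r)=\{\kappa,\eps_0,\eps_1\}^\perp
\]
such that $(h',\beta_P)\neq0$. Since $f_1x_P=0$, the vector $x_Q$ is proportional to $f_1f_{0h'}x_P=zx_P$, where $z=[f_1,f_{0h'}]$. We have $[e_0,z]=[f_1,h']=0$, which gives (c).

Finally, let $h\in\fh_G$ be orthogonal to $\eps_0$ and $\beta_Q$. If also $h\perp\eps_1$, then $f_{0h}$ anticommutes with $z$ by (\ref{Q2}), and it kills $x_P$ by (b) for $n$. Hence $f_{0h}x_Q=0$. By (W2), the same is true if $h\perp\eps_2$. It follows from ($*$) that $\eps_1$ and $\eps_2$ are linearly independent as functionals on $\fh_G\cap\{\eps_0,\beta_Q\}^\perp$. Their kernels therefore span this space, which proves (b).
\end{proof}

Part (a) shows that $M_{(r+1)}=0$. Part (c) and $[e_0,f_{0h}]=h$ show that $A_1M_{(n+1)}\subseteq M_{(n)}$ for $n\geq3$. Together with Lemma~\ref{A}, this implies that
\begin{equation}
M=U(A_1)M_{(3)}+\sum_{n\geq4}M_{(n)}
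\end{equation}
is an $A$-module. Here $U(A_1)$ denotes the associative algebra generated by $\ad A_1$.

\subsection{The maximal graded ideal}

\begin{lemma}\label{Mf}
We have $[M,f_r]\subseteq A$.
\end{lemma}

\begin{proof}
We have $[M_{(3)},f_r]\subseteq\fg^0\subseteq A$. Also $[A_1,f_r]=0$, since $A_1$ is obtained from $e_0$ by applying $e_1,\ldots,e_{r-1}$. This takes care of $U(A_1)M_{(3)}$.

We treat $x_Q$ with $|Q|\geq4$ by induction on $|Q|$. Set $P_0=\{r-3,r-2,r-1\}$. The permutations that fix the elements of $P_0$ lift to automorphisms preserving $A$, $M$ and $f_r$. We may thus assume that $0\in Q$. Set $P=Q\setminus\{0\}$. If $P=P_0$, then $x_Q$ is proportional to $[e_r,f_{0\alpha_r}]$, and its bracket with $f_r$ lies in $\KK f_{0\alpha_r}$ by (\ref{R4}).

Suppose that $P\neq P_0$. Then $\beta_P$ is not of the form $u\kappa+v\alpha_r+w\eps_0$. Indeed, that would require $3u+v=1$ and $u,u+v\in\{0,1\}$, hence $(u,v)=(0,1)$ and $P=P_0$. So there is an $h\in\{\kappa,\alpha_r,\eps_0\}^\perp$ with $(h,\beta_P)\neq0$. By (W1), the element $[x_Q,f_r]$ is proportional to $[f_{0h},[x_P,f_r]]$, which lies in $A$ by induction.
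\end{proof}

\begin{theorem}\label{agree}
We have $\overline G(0)=\fh_G$. The algebra $\overline G$ has a unique maximal graded ideal. It is the largest graded ideal meeting $\overline G(0)$ trivially, and the quotient is $G$.
\end{theorem}

\begin{proof}
Since $M$ is an $A$-module, Lemma~\ref{Mf} gives $[M,U(A)f_r]\subseteq A$. Hence $U(A)f_r\oplus A\oplus M$ is a local subalgebra with respect to degree, and it contains all generators. Thus $\overline G{}^0=A$, and $\overline G(0)=\fh_G$ by Lemma~\ref{A}. In particular, $\overline G\to G$ is injective on $\overline G(0)$.

Let $I$ be a graded ideal not contained in the kernel. By Lemma~\ref{simple}, its image contains $e_r$, and hence $[e_r,f_r]=\alpha_r$. By the injectivity at weight zero, $\alpha_r\in I$. Since the diagram is connected, $I$ contains $\fg$. It then contains $e_0$ and all $f_{0h}$, because $(\alpha_1,\alpha_0)\neq0$. It also contains $\fh_G$, which is spanned by $\alpha_1$ and the elements $[e_0,f_{0h}]$. So $I=\overline G$.
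\end{proof}

\section{Realisation in a vertex superalgebra}\label{sec-voa}

In order to show that a relation does not follow from others, we need an algebra in which it fails. We now construct one.

\subsection{The Lie superalgebra $\LL$}

Let $V$ be the lattice vertex superalgebra of $\Gamma$, with translation operator $T$ (see \cite[Chapter 5]{KacVA}). It is spanned by the states $h_1(-n_1)\cdots h_k(-n_k)e^\beta$, where $h_j\in\fh$ and $n_j\geq1$. By the boson--fermion correspondence, $V$ is the tensor product of two factors. One is the lattice vertex superalgebra of $\ZZ\eta$. The other is the Fock space of odd fields $\xi^a,b_a$ of weights $\eps_a,-\eps_a$, with
\[
b_a(z)\xi^c(w)\sim\frac{\delta_a^c}{z-w}\,.
\]
Juxtaposition of states denotes the normally ordered product.

We give the state above the conformal weight $\Delta(\beta)+\sum_jn_j$. This differs from the usual choice by a linear function of $\beta$. If $V_{[n]}$ is the subspace of conformal weight $n$, we therefore still have $(V_{[i]})_{(n)}V_{[j]}\subseteq V_{[i+j-n-1]}$. The states $\xi^a$, $b_a$ and $e^\eta$ have conformal weights $0$, $1$ and $1$. As in \cite{Bor},
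\begin{equation}
\LL=V_{[1]}/TV_{[0]}\,,\qquad[u,v]=u_{(0)}v\,,
\end{equation}
is a graded Lie superalgebra. Its weight spaces satisfy
\begin{equation}\label{Lbeta}
\LL(\beta)=\begin{cases}0&\text{if }\Delta(\beta)\geq2\,,\\
\KK e^\beta&\text{if }\Delta(\beta)=1\,,\\
\{h(-1)e^\beta\}\simeq\fh/\KK\beta&\text{if }\Delta(\beta)=0\,.\end{cases}
\end{equation}
In particular $\LL(0)=\fh$. By (\ref{Delta}), each $\LL^\ell$ is finite-dimensional.

In degree $1$ there are no states of conformal weight $0$, and $\LL^1=\Lambda e^\eta$, which we identify with $\Lambda E$. The subalgebra $\LL^0$ is spanned by the states $xb_a$, $x\eta(-1)1$ and $xT\xi^a$, where $x\in\Lambda$. By Wick's theorem they act on $\LL^1$ as $xK_a$, $-xL$ and $0$, respectively. The adjoint action on $\LL^1$ thus defines a homomorphism of local Lie superalgebras
\[
\pi:\LL^{-1}\oplus\LL^0\oplus\LL^1\to U^{-1}\oplus U^0\oplus U^1\,.
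\]
We have $\pi(\LL^0)=W(r)\oplus\Lambda L$. The kernel of $\pi$ in $\LL^0$ is spanned by the states $xT\xi^a$, all of which have negative level.

\subsection{The subalgebra $\widehat G$}

Let $\widehat G$ be the subalgebra of $\LL$ generated by $\fh_G$ and
\begin{equation}\label{hatgens}
\begin{gathered}
e_0=b_0\,,\qquad e_i=\xi^{i-1}b_i\,,\qquad f_i=\xi^ib_{i-1}\qquad(1\leq i\leq r-1)\,,\\
e_r=\xi^{r-3}\xi^{r-2}\xi^{r-1}e^\eta\,,\qquad f_r=\pm e^{-\alpha_r}\,,\qquad f_{0h}=\xi^0h(-1)1\,,
\end{gathered}
\end{equation}
with the sign chosen so that $[e_r,f_r]=\alpha_r$.

\begin{proposition}\label{realisation}
The elements (\ref{hatgens}) satisfy (\ref{R1})--(\ref{R4}), and $\pi$ maps them to the elements (\ref{gens}). There is a surjection $\widehat G\to G$ whose kernel is a direct sum $N^{\leq0}\oplus N^{\geq2}$ of graded ideals, where
\begin{equation}\label{N}
N^\ell=\{x\in\widehat G^\ell\,:\,(\ad\LL^1)^{1-\ell}x=0\}\qquad(\ell\leq0)\,.
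\end{equation}
\end{proposition}

\begin{proof}
The relations of weight zero follow from the action on $\LL^1$. For $i\geq2$ and $h\perp\alpha_0$, the states $e_i$, $f_i$ and $h(-1)1$ belong to the vertex subalgebra $V'$ of the sublattice $\Gamma\cap\alpha_0^\perp$, which commutes with $\xi^0$. The case $i=j$ of (\ref{R4}) therefore follows from
\[
(e_i)_{(0)}(f_i)_{(0)}h(-1)1=(h,\alpha_i)\alpha_i(-1)1\,.
\]
The remaining relations in (\ref{R1})--(\ref{R4}) have the weights
\[
\alpha_i-\alpha_j\,,\quad \pm\big((1-B_{ij})\alpha_i+\alpha_j\big)\,,\quad\alpha_1-\alpha_0\,,\quad\pm2\alpha_i-\alpha_0\,,\quad\alpha_i-\alpha_j-\alpha_0\,,
\]
with the indices in the appropriate ranges. Using $\Delta(-\alpha_0)=0$ and $\Delta(\alpha_0)=\Delta(\pm\alpha_i)=1$ for $i\geq1$, we find $\Delta\geq2$ in each case. These relations thus hold by (\ref{Lbeta}).

The statement about $\pi$ is clear except for $f_r$. Set $D=\pi(f_r)-F_{r-3,r-2,r-1}$. This map takes values in $W(r)\oplus\Lambda L$ and kills $e_r$. It commutes with all $K_a$, since $\Delta(-\alpha_r-\eps_a)\geq2$. Suppose that $x$ is a monomial of minimal length with $D(xE)\neq0$. Then $D(xE)$ commutes with all $K_a$, so it lies in the span of $L$ and the $K_a$. Comparing weights, we see that $x$ divides $\xi^{r-3}\xi^{r-2}\xi^{r-1}$. But then $xE$ is obtained from $e_r$ by applying operators $K_a$, and $D(xE)=0$. Hence $D=0$.

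It follows that $\pi$ maps the local part of $\widehat G$ onto that of $G$, and that $\widehat G^1=\LL^1$. Let $N$ be the largest ideal of $\widehat G$ that is graded by degree and has $N^1=0$. It is stable under $\fh$, and hence graded. Since $\widehat G$ is generated by its local part, $N^{\leq0}$ and $N^{\geq2}$ are ideals. The spaces on the right hand side of (\ref{N}) are stable under $\widehat G^1$ and $\widehat G^0$, and by induction on $-\ell$ also under $\widehat G^{-1}$. They therefore form an ideal, which proves (\ref{N}). In particular, $N$ agrees with $\ker\pi$ on the local part. So $\widehat G/N$ is a minimal Lie superalgebra with the same local part as $G$.
\end{proof}

By (K1) we have $\fg\subseteq\widehat G$ and $N\cap\fg=0$. By (\ref{Lbeta}), the $\fg$-module $\LL$ is integrable, and $\LL(\alpha)=\fg(\alpha)$ for every real root $\alpha$ of $\fg$.

\begin{lemma}\label{levels}
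We have $\widehat G^{\leq-1}\subseteq\fn_-+\widehat G_{\leq-1}$ and $N^{\leq0}\subseteq\widehat G_{\leq-1}$.
\end{lemma}

\begin{proof}
A weight $\beta=-\eta+\sum_am_a\eps_a$ of $\LL^{-1}$ satisfies $\sum_a\binom{m_a}2\leq3$. We have $-m\leq\binom m2$ for every integer $m$, with equality only for $m=0,-1$. The level $-3-\sum_am_a$ is therefore at most zero. It is zero only if $\beta=-\eta-\eps_a-\eps_b-\eps_c$ with distinct indices, and this is a negative real root. Since $\widehat G^{\leq-1}$ is generated by $\widehat G^{-1}$, the first inclusion follows. The second follows from the first, from $N\cap\fg=0$, and from the description of $\ker\pi$ in $\LL^0$.
\end{proof}

\section{The maximal ideal for $r\geq9$}\label{sec-ideal}

\subsection{A criterion}

\begin{lemma}\label{criterion}
Let $H$ be a graded Lie superalgebra containing $\fg$, such that $H^{\leq-1}\subseteq\fn_-+H_{\leq-1}$. Let $I\subseteq H_{\leq p}$ be a graded ideal such that $I_p$ is a direct sum of modules $R(\mu)$. If $I$ is generated by homogeneous elements of degree at least $\ell_0$, then every highest weight vector in $I_p$ has degree at least $\ell_0$.
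\end{lemma}

\begin{proof}
Let $Z$ be the span of the generators of $I$. By the Poincar\'e--Birkhoff--Witt theorem, $I=U(H^{\leq-1})U(H^{\geq0})Z$. An element of $I_p$ of degree less than $\ell_0$ thus lies in $[H^{\leq-1},I]$. Since $I$ has no levels above $p$, it lies in $[\fn_-,I_p]$. This subspace contains no highest weight vector.
\end{proof}

In particular, $I$ is not finitely generated if the degrees of the highest weight vectors in $I_p$ are unbounded below.

\subsection{The case $r\geq10$}

The nodes $r-8,\ldots,r$ give a subalgebra $E_9\subseteq\fg'$ with null root
\[
\delta=3\eta+\eps_{r-9}+\cdots+\eps_{r-1}\,.
\]
For $k\geq1$, let $e_{-\alpha_r-k\delta}\in\fg'$ be a root vector for the real root $-\alpha_r-k\delta$, and set
\begin{equation}
c_k=[[e_r,e_{-\alpha_r-k\delta}],f_{0\alpha_r}]\in\widehat G\,.
\end{equation}
This element has weight $-\alpha_0-k\delta$, level $-1$ and degree $-3k$. The Dynkin labels of its weight are those of $\Lambda_1+k\Lambda_{r-9}$, where the $\Lambda_i$ are the fundamental weights of $\fg$.

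\begin{proposition}\label{ck}
The element $c_k$ is nonzero, belongs to $N^{\leq0}$, and is a highest weight vector for $\fg$.
\end{proposition}

\begin{proof}
Since $(\alpha_r,-\alpha_r-k\delta)=-2$, the inner bracket is a nonzero multiple of $u=\alpha_r(-1)e^{-k\delta}\in V'$. Set $v=\alpha_r(-1)1$. Then $v_{(1)}u=2e^{-k\delta}$, and $v_{(n)}u=0$ for all other $n\geq0$. Skew-symmetry gives $u_{(0)}v=2Te^{-k\delta}$. Since $V'$ commutes with $\xi^0$, we find, up to a nonzero factor,
\begin{equation}\label{ckform}
c_k=\xi^0\,Te^{-k\delta}\equiv-(T\xi^0)\,e^{-k\delta}\pmod{TV_{[0]}}\,.
\end{equation}
The weight $\beta=\eps_0-k\delta$ has $\Delta(\beta)=0$. Under (\ref{Lbeta}), the element $c_k$ corresponds to a nonzero multiple of $\delta\in\fh/\KK\beta$. Hence $c_k\neq0$.

The states in $\Lambda e^\eta$ contain no $b_0$, so their modes supercommute with those of $\xi^0$. Applying $3k+1$ elements of $\LL^1$ to the last expression in (\ref{ckform}) therefore gives $(T\xi^0)w$, where $w$ has degree $1$ and conformal weight $0$. Such a $w$ is zero, and $c_k\in N^{\leq0}$ by (\ref{N}).

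For $i\geq2$ we have $(\alpha_i,-k\delta)\geq0$. Hence $(e^{\alpha_i})_{(0)}e^{-k\delta}=0$, and $[e_i,c_k]=0$ by (\ref{ckform}). Finally $\Delta(\beta+\alpha_1)=1+(\beta,\alpha_1)\geq2$, so $[e_1,c_k]=0$.
\end{proof}

\begin{proposition}\label{ten}
For $r\geq10$, the element $c_k$ is not in the ideal of $\widehat G$ generated by the elements of $N$ of degree greater than $-3k$. The algebra $G$ is not finitely presented.
\end{proposition}

\begin{proof}
Let $I$ be the ideal generated by the $N^\ell$ with $-3k<\ell\leq0$. By Lemma~\ref{levels} and (K2), Lemma~\ref{criterion} applies to $I\subseteq\widehat G$ with $p=-1$. By Proposition~\ref{ck}, it gives $c_k\notin I$, and hence $c_k\notin I\oplus N^{\geq2}$. Any finite subset of $N$ lies in $I\oplus N^{\geq2}$ when $k$ is large. Thus $N$ is not finitely generated, and Lemma~\ref{fp} applies.
\end{proof}

\subsection{The case $r=9$}

Now $\fg$ is affine, with null root $\delta=\kappa$. We first determine enough of the local part of $G$ with respect to level. Set $\lambda=-\alpha_0$, so that $R(\lambda)$ is the basic module. The submodule $Y=U(\fg)e_0$ of $G_1$ is its graded dual.

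\begin{lemma}\label{affine}
For $r=9$ the following hold.
\begin{enumerate}
\item[(a)] $G_{-1}$ is a direct sum of modules $R(\lambda+j\delta)$ with $j\leq1$. There is exactly one summand $X$ with $j=1$, and $[G_0,X]\subseteq X$.
\item[(b)] $G_1=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a weight of level $-1$ we have $\sum_am_a=3\ell+1$. The Cauchy--Schwarz inequality gives $2\Delta\geq\frac23\ell-\frac89$, so the degrees in $G_{-1}$ are bounded above and (K2) applies. The central element $\delta$ acts on $G_{-1}$ as the identity, so the only possible highest weights are $\lambda+j\delta$. Since $\Delta(\lambda+j\delta)=j$, we have $j\leq1$, and $j=1$ occurs at most once.

All weights of $R(\lambda+j\delta)$ have $\Delta\leq j$, since their norms do not exceed that of the highest weight \cite[Proposition 11.4]{Kac}. The element $[e_2,f_{0\alpha_2}]$ is nonzero, because its bracket with $e_0$ is $-2e_2$. Its weight has $\Delta=1$. So $j=1$ does occur. Let $v$ be a highest weight vector of this summand $X$.

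A weight of $G_0$ has norm at most $2$, so it is a real root or a multiple of $\delta$. By (\ref{Lbeta}) and Lemma~\ref{levels},
\begin{equation}\label{G0}
G_0=\fg+\sum_{k\geq0}G(k\delta)\,,\qquad[\fg,G_0]\subseteq\fg\,.
\end{equation}
The space $G(k\delta)$ kills $v$ if $k\geq1$, and $G(0)\subseteq\fh$ preserves $\KK v$. Together with (\ref{G0}), this gives $[G_0,X]\subseteq X$ and proves (a).

Set $\fa=\fg+G(0)+G(\delta)$. The map $Y\otimes G_{-1}\to G_0/\fa$ given by the bracket is $\fg$-invariant by (\ref{G0}). It vanishes on $e_0\otimes G_{-1}$, since $G(\lambda+k\delta)=0$ for $k\geq2$. Hence $[Y,G_{-1}]\subseteq\fa$.

Next we show that $[\fa,Y]\subseteq Y$. By (\ref{G0}), it suffices to show that $[G(\delta),e_0]\subseteq Y$. This bracket has the weight $\beta=\delta-\lambda=3\eta+\eps_1+\cdots+\eps_8$. The space $\widehat G^3$ is spanned by triple brackets of elements of $\Lambda e^\eta$, so it is represented by states containing no $b_a$. The states of this kind in $V_{[1]}(\beta)$ span a space of dimension $9$. A basis is obtained from $\xi^1\cdots\xi^8e^{3\eta}$ by applying $\eta(-1)$, or by replacing one $\xi^a$ with $T\xi^a$. This space contains $Te^\beta\neq0$, so $\dim G(\beta)\leq8$. On the other hand $\dim Y(\beta)=8$, since this is the multiplicity of $\lambda-\delta$ in the basic module of $E_9$. Thus $G(\beta)\subseteq Y$.

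We have shown that $G_{-1}\oplus\fa\oplus Y$ is a local subalgebra with respect to level. It contains all the generators, so it is the local part of $G$.
\end{proof}

We recall how $R(2\lambda-n\delta)$ occurs in $R(\lambda)\otimes R(\lambda)$ \cite{GKO,KW}; see also \cite[(2.14)--(2.15)]{BCKPS}. The multiplicity spaces together form the irreducible vacuum module of the coset Virasoro algebra, with central charge $\frac12$. The multiplicities $a_n$ are therefore given by
\begin{equation}\label{ising}
\begin{aligned}
\sum_{n\geq0}a_nq^n&=\tfrac12\Big(\prod_{k\geq1}(1+q^{k-\frac12})+\prod_{k\geq1}(1-q^{k-\frac12})\Big)\\
&=1+q^2+q^3+2q^4+2q^5+3q^6+\cdots\,.
\end{aligned}
\end{equation}
The flip of the two factors commutes with the coset Virasoro algebra and fixes the vacuum. All these submodules thus lie in the symmetric square. Since $a_n$ counts the partitions of $2n$ into distinct odd parts, we have $a_n\geq\lfloor n/2\rfloor$. In particular, $a_{n+2}>a_{n+1}$ for infinitely many $n$.

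\begin{proposition}\label{nine}
For $r=9$ and $n\geq0$, the kernel of the bracket $S^2G_{-1}\to G_{-2}$ contains $R(2\lambda-n\delta)$ with multiplicity at least $a_{n+2}-a_{n+1}$. The algebra $G$ is not finitely presented.
\end{proposition}

\begin{proof}
The elements of $G_{-2}$ that commute with $G_1$ generate a graded ideal contained in $G_{\leq-2}$. This ideal is zero by Lemma~\ref{simple}, since $E$ has level $3$. By Lemma~\ref{affine} we have $G_1=Y$ and
\[
[[X,X],Y]\subseteq[X,G_0]\subseteq X\,.
\]
The adjoint action thus embeds $[X,X]$ in the space spanned by the homogeneous linear maps $Y\to X$. The degrees in $Y$ are bounded below and those in $X$ are bounded above, so each such map has finite rank. We obtain a weight preserving embedding of $\fg$-modules
\[
[X,X]\hookrightarrow R(\lambda)\otimes R(\lambda+\delta)\,.
\]
The multiplicity of $R(2\lambda-n\delta)$ is $a_{n+1}$ on the right hand side, whereas it is $a_{n+2}$ in $S^2X=S^2R(\lambda+\delta)$. This proves the first statement.

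Let $H$ be the maximal Lie superalgebra with the local part $G_{-1}\oplus G_0\oplus G_1$. The generators of $G$ generate a subalgebra of $H$ that maps onto $G$, and hence contains this local part. So $H$ is finitely generated. The kernel of $H\to G$ is a direct sum of graded ideals $I\subseteq H_{\leq-2}$ and $I'\subseteq H_{\geq2}$. Here $I_{-2}$ is the kernel of $S^2G_{-1}\to G_{-2}$, and (K2) applies to it.

Since $Y$ has no negative degrees, (\ref{G0}) gives $H^{\leq-1}\subseteq\fn_-+H_{\leq-1}$. By the first statement, $I_{-2}$ has highest weight vectors of degree $-3n$ for infinitely many $n$. By Lemma~\ref{criterion} with $p=-2$, the ideal $I$ is not finitely generated. Then neither is $I\oplus I'$, and Lemma~\ref{fp} applies.
\end{proof}

\subsection{The main theorem}

Propositions~\ref{ten} and \ref{nine}, together with Theorem~\ref{agree}, now give the result announced in the introduction.

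\begin{theorem}\label{main}
For every $r\geq9$, the tensor hierarchy algebras $W_E(r)$ and $S_E(r)$ are finitely generated but not finitely presented. In particular, the unique maximal graded ideal of the Lie superalgebra defined by (\ref{R1})--(\ref{Q2}) is not finitely generated.
\end{theorem}

In \cite{CCP}, the algebra $W(E_r)$ for $r\geq11$ is defined as $\widetilde W/J$. Here $\widetilde W$ is our $\widetilde G$ for $G=W_E(r)$, and $J$ is the maximal ideal that meets the levels $-1$, $0$ and $1$ trivially.

\begin{corollary}\label{cor}
For $r\geq11$, the algebra $W(E_r)$ is not simple, and the surjection $W(E_r)\to W_E(r)$ of \cite{CCP} is not injective. The level $-1$ part of its kernel has
\[
\bigoplus_{k\geq1}R(\Lambda_1+k\Lambda_{r-9})
\]
as a quotient $\fg$-module.
\end{corollary}

\begin{proof}
By definition $W(E_r)_{-1}=\widetilde W_{-1}$. By Proposition~\ref{realisation}, the map $\widetilde W_{-1}\to G_{-1}$ factors through a surjection onto $\widehat G_{-1}$. Its kernel thus maps onto $N_{-1}$, and further onto the direct summand $(N^{\leq0})_{-1}$. This module is completely reducible by (K2), and it contains the highest weight vectors $c_k$.
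\end{proof}

\section{Comments on the remaining cases}\label{sec-comments}

For $6\leq r\leq8$, Theorem~\ref{agree} identifies $G$ as the quotient of $\overline G$ by its maximal graded ideal. We have not been able to decide whether this ideal is finitely generated. Both of our infinite families depend on a null root of $\fg$, and neither has a counterpart when $\fg$ is finite-dimensional.

For $r\geq11$, the conjecture in \cite{CCP} concerns the ideal $J$, which by definition does not contain the relations (\ref{intro-rel}). We do not decide whether $J$ is finitely generated. Corollary~\ref{cor} shows that, whatever the answer, $\widetilde W/J$ is larger than $W_E(r)$. For $r=9$ our relations lie at level $-2$. There the proof of Proposition~\ref{nine} shows that finitely many relations do not suffice even when the whole local part $G_{-1}\oplus G_0\oplus G_1$ is given.

Finally, we do not claim that the relations found here are complete. The second expression in (\ref{ckform}) suggests where to look for others. If $t$ is the loop variable of $E_9$, then $c_k$ is the one-form $t^{-k}d\xi^0$ modulo exact forms. It is a central element of the toroidal superalgebra that extends $E_8\otimes\KK[t,t^{-1},\xi^0]$. It would be interesting to know whether the timelike roots of $\fg'$ give rise to further relations of this type when $r\geq11$.

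\begin{thebibliography}{99}

\bibitem{Bor} R.~E.~Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA \textbf{83} (1986) 3068--3071.

\bibitem{BBO} G.~Bossard, N.~Boulanger and J.~O'Connor, \emph{Higher dualities in $E_{11}$ exceptional field theory}, arXiv:2602.22491.

\bibitem{BCKPS} G.~Bossard, M.~Cederwall, A.~Kleinschmidt, J.~Palmkvist and H.~Samtleben, \emph{Generalised diffeomorphisms for $E_9$}, Phys. Rev. D \textbf{96} (2017) 106022, arXiv:1708.08936.

\bibitem{BKPPS} G.~Bossard, A.~Kleinschmidt, J.~Palmkvist, C.~N.~Pope and E.~Sezgin, \emph{Beyond $E_{11}$}, JHEP \textbf{05} (2017) 020, arXiv:1703.01305.

\bibitem{BKS} G.~Bossard, A.~Kleinschmidt and E.~Sezgin, \emph{On supersymmetric $E_{11}$ exceptional field theory}, JHEP \textbf{10} (2019) 165, arXiv:1907.02080.

\bibitem{CCP} L.~Carbone, M.~Cederwall and J.~Palmkvist, \emph{Generators and relations for Lie superalgebras of Cartan type}, J. Phys. A \textbf{52} (2019) 055203, arXiv:1802.05767.

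\bibitem{CP19} M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebras and extended geometry I: Construction of the algebra}, JHEP \textbf{02} (2020) 144, arXiv:1908.08695.

\bibitem{CP21} M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebra extensions of over-extended Kac--Moody algebras}, arXiv:2103.02476.

\bibitem{CP23} M.~Cederwall and J.~Palmkvist, \emph{Cartanification of contragredient Lie superalgebras}, arXiv:2309.14423.

\bibitem{GK} O.~Gabber and V.~G.~Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981) 185--189.

\bibitem{GKO} P.~Goddard, A.~Kent and D.~Olive, \emph{Unitary representations of the Virasoro and super-Virasoro algebras}, Commun. Math. Phys. \textbf{103} (1986) 105--119.

\bibitem{GL} P.~Grozman and D.~Leites, \emph{Defining relations for Lie superalgebras with Cartan matrix}, arXiv:hep-th/9702073.

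\bibitem{HJP} P.~Henry-Labord\`ere, B.~Julia and L.~Paulot, \emph{Borcherds symmetries in M-theory}, JHEP \textbf{04} (2002) 049, arXiv:hep-th/0203070.

\bibitem{Kac68} V.~G.~Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math. USSR Izv. \textbf{2} (1968) 1271--1311.

\bibitem{Kac77} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977) 8--96.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KacVA} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., American Mathematical Society, 1998.

\bibitem{KW} V.~G.~Kac and M.~Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. \textbf{70} (1988) 156--236.

\bibitem{Kas} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984) 265--275.

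\bibitem{MRY} R.~V.~Moody, S.~Eswara Rao and T.~Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata \textbf{35} (1990) 283--307.

\bibitem{Pal} J.~Palmkvist, \emph{The tensor hierarchy algebra}, J. Math. Phys. \textbf{55} (2014) 011701, arXiv:1305.0018.

\bibitem{Yam} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS \textbf{35} (1999) 321--390, arXiv:q-alg/9603015.

\end{thebibliography}

\end{document}
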